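\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{expl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title{Diagonal limit shapes and universal large deviations\\ for pattern-avoiding permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Troyka conjectured that a large random permutation avoiding a skew-decomposable pattern concentrates on the diagonal. We prove this, with exponential bounds, for the patterns $\alpha\ominus1\ominus\beta$ and $\alpha\ominus 12\cdots k$ with $k\ge2$, where $\alpha$ and $\beta$ are arbitrary. No enumeration of the class is needed. We show that its permutations have a canonical two-coloring that obeys an explicit large deviation principle, whose rate function depends on the pattern through a single parameter. We also determine the rare regions of all these patterns. Finally, we prove the conjecture approximately for $\alpha\ominus\gamma\ominus\beta$, with an error that tends to $0$ when $\gamma$ is fixed and $\alpha$ and $\beta$ grow.
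\end{abstract}

\section{Introduction}\label{sec-intro}

What does a large random permutation look like if it is conditioned to avoid a pattern $\tau$? (Our terminology is collected in Section \ref{sec-def}.) Answers are usually phrased as limit theorems for permutons; see \cite{BFW} for a survey. Most of them start from a bijection or a generating function, and these are available for very few patterns. This paper gives a limit theorem for factorially many patterns of each size, including patterns whose Stanley--Wilf limit $L(\tau)$ is unknown.

Write $\PP_n^\tau$ for the uniform distribution on the set $S_n(\tau)$ of $\tau$-avoiding permutations of size $n$.

\begin{defn}
The \emph{width} of $\pi\in S_n$ is
\[ W(\pi)\;=\;\max_{0\le t\le n}\,\bigl|\{i\le t:\pi(i)>t\}\bigr|. \]
A pattern $\tau$ is \emph{diagonal} if $\PP_n^\tau(W\ge\varepsilon n)\to0$ for every $\varepsilon>0$.
\end{defn}

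It is elementary that $W(\pi)^2\le\sum_i|\pi(i)-i|\le 2nW(\pi)$. Hence $\tau$ is diagonal exactly when the rescaled plot of a random element of $S_n(\tau)$ converges, as a permuton, to the uniform measure on the increasing diagonal of the unit square. The following prediction is made by a conjecture of Troyka, which extends earlier conjectures of Bevan \cite[Conjecture 3]{OWR}. It is among the open problems in \cite{BFW}.

\begin{conj}\label{conj}
Every skew-decomposable pattern is diagonal.
\end{conj}

Let $I_k$ and $J_k$ be the increasing and decreasing permutations of size $k$. Conjecture \ref{conj} is known for patterns of size $3$ \cite{AM,MinerPak} and for $J_k$ \cite{MP,HRS}. Hohmeier and Slivken \cite{HS} proved it for the patterns $I_i\ominus J_j\ominus I_k$, all of which are Wilf-equivalent to monotone patterns. For patterns ending in $21$, it is implicit in the upper bound of Madras and Pehlivan \cite{MP} combined with a formula of B\'ona \cite{Bona05}. Our main result contains all these cases.

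\begin{defn}\label{def.type}
Let $\alpha$ and $\beta$ be nonempty permutations. We attach two numbers $a,b\ge1$ to each of the following patterns.
\begin{enumerate}[(A)]
\item For $\tau=\alpha\ominus1\ominus\beta$, let $a=\sqrt{L(\alpha\ominus1)}$ and $b=\sqrt{L(1\ominus\beta)}$.
\item For $\tau=\alpha\ominus I_k$ with $k\ge2$, let $a=\sqrt{L(\alpha\ominus1)}$ and $b=k-1$.
\end{enumerate}
We say that $\tau$ has \emph{type A} or \emph{type B} respectively, and we put
\[ p=\frac{a}{a+b},\qquad q=\frac{b}{a+b},\qquad r=\min\{p,q\}. \]
If $\tau$ has several such expressions, we fix any one of them.
\end{defn}

\begin{thm}\label{thm.main}
If $\tau$ has type A or B, then for $0<\varepsilon\le1$,
\[ \limsup_{n\to\infty}\frac1n\log\PP_n^\tau(W\ge\varepsilon n)\;\le\;-\frac{r\varepsilon^2}{5}. \]
In particular, $\alpha\ominus1\ominus\beta$, $\alpha\ominus I_k$ and $I_k\ominus\alpha$ are diagonal for all nonempty $\alpha,\beta$ and all $k\ge2$.
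\end{thm}

For example, consider the $2^{k-1}-1$ patterns of size $k$ that are skew sums of two or more increasing layers. The theorem misses only those whose singleton layers are precisely the first and the last. These are counted by a Fibonacci number, so they form an exponentially small fraction.

Behind Theorem \ref{thm.main} is an exact statement. Color a point of $\pi$ blue if there is an occurrence of $\alpha$ to its northwest, and red otherwise. On the exponential scale, the blue positions and the blue values behave like two independent sequences of tosses of a $q$-coin, subject only to a ballot condition. Theorem \ref{thm.ldp} expresses this as a large deviation principle in which $\tau$ enters only through $q$. Earlier large deviation results concern the location of one point \cite{AM,MinerPak,MP} or patterns of size $3$ \cite{BDFKM}.

We also determine the rare region, in the sense of Madras and Y{\i}ld{\i}r{\i}m \cite{MY}, of every pattern of type A or B (Corollary \ref{cor.rare}). Our last result is an approximate form of Conjecture \ref{conj} for arbitrary skew sums of three patterns.

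\begin{thm}\label{thm.approx}
Let $\tau=\alpha\ominus\gamma\ominus\beta$ with $\alpha,\gamma,\beta$ nonempty, and let
\[ \varepsilon_0\;=\;4\left(\frac{L(1\ominus\gamma\ominus1)}{\min\{L(\alpha\ominus1),\,L(1\ominus\beta)\}}\right)^{1/4}. \]
Then $\PP_n^\tau(W\ge\varepsilon_0n)$ tends to $0$ exponentially fast. For fixed $\gamma$, we have $\varepsilon_0\to0$ as $\min\{|\alpha|,|\beta|\}\to\infty$.
\end{thm}

We do not settle Conjecture \ref{conj} in full. In particular, the case $\tau=4231$ remains open; see Remark \ref{rem.open}.

Section \ref{sec-color} introduces the coloring and shows that it controls the width. Section \ref{sec-count} counts permutations with prescribed colors. Theorems \ref{thm.main} and \ref{thm.approx} are proved in Section \ref{sec-conc}, the large deviation principle in Section \ref{sec-ldp}, and the results on rare regions in Section \ref{sec-rare}.

\subsection{Motivation}

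Madras and Troyka \cite{MT} introduced bounded affine permutations in order to understand the canoe that appears in plots of random $4231$-avoiding permutations. They proposed to regard the tapering ends of the canoe as a boundary effect and to remove it with periodic boundary conditions. They also conjectured that this change leaves the growth rate unaltered, a question that we do not address here.

Their proposal raises a more basic question: does the canoe have macroscopic width at all? If $W=o(n)$, then the permutation can be cut into a direct sum at any prescribed place by deleting $o(n)$ points. Its middle is then a long thin strip, as a periodic model presupposes. If $W$ has order $n$, then the tapering is visible on the scale of the whole plot. Theorem \ref{thm.main} establishes the first alternative for patterns of types A and B. Among them is $7564231$, whose avoiders consist of two $4231$-avoiding permutations side by side (Example \ref{ex.two}).

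\subsection{Definitions and notation}\label{sec-def}

We write $[n]=\{1,\ldots,n\}$ and identify $\pi\in S_n$ with its set of \emph{points} $(i,\pi(i))$. A set of points \emph{contains} $\tau$ if some subset is order-isomorphic to $\tau$, and \emph{avoids} $\tau$ otherwise. We say that $(i,j)$ is \emph{northwest} of $(i',j')$, and that $(i',j')$ is \emph{southeast} of $(i,j)$, if $i<i'$ and $j>j'$.

The \emph{sum} $\sigma\oplus\sigma'$ places $\sigma'$ above and to the right of $\sigma$. The \emph{skew sum} $\sigma\ominus\sigma'$ places $\sigma'$ southeast of $\sigma$. A skew sum of two nonempty permutations is \emph{skew-decomposable}. The permutations avoiding such a pattern are closed under $\oplus$.

By \cite{Arr,MarTar}, the limit $L(\tau)=\lim_n|S_n(\tau)|^{1/n}$ exists and is finite, and
\begin{equation}\label{eq.arr}
|S_n(\tau)|\;\le\;L(\tau)^n\qquad\text{for all }n\ge0.
\end{equation}

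For a binary word $X$ of length $n$, let $X(t)$ be the number of ones among its first $t$ letters. A pair $(X,Y)$ of such words is \emph{admissible} if $X(t)\le Y(t)$ for all $t$ and $X(n)=Y(n)$. We let $Q$ be the law of a word with independent letters, each equal to $1$ with probability $q$. If $X$ and $Y$ both have length $n$ and $m$ ones, then
\begin{equation}\label{eq.weight}
a^{2(n-m)}\,b^{2m}\;=\;(a+b)^{2n}\,Q(X)\,Q(Y).
\end{equation}

\section{The canonical coloring}\label{sec-color}

Fix a nonempty permutation $\alpha$. Colorings of the following kind are a standard way to bound Stanley--Wilf limits \cite{Bona07,CJS}. We will use one to locate the points of a permutation.

\begin{defn}
A point of $\pi\in S_n$ is \emph{blue} if the points northwest of it contain $\alpha$. Otherwise it is \emph{red}. The \emph{color words} $X_\pi,Y_\pi\in\{0,1\}^n$ have their ones at the positions and at the values, respectively, of the blue points.
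\end{defn}

\begin{lem}\label{lem.color}
\begin{enumerate}[(a)]
\item Every point southeast of a blue point is blue.
\item The red points avoid $\alpha\ominus1$.
\item The permutation $\pi$ avoids $\alpha\ominus1\ominus\beta$ if and only if its blue points avoid $1\ominus\beta$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because being northwest is transitive. Part (b) holds because the last point of an occurrence of $\alpha\ominus1$ is blue. For (c), note that $\pi$ contains $\alpha\ominus1\ominus\beta$ exactly when some blue point has an occurrence of $\beta$ to its southeast. By (a), that occurrence is blue.
\end{proof}

The color words say nothing about how the points of one color are arranged among themselves. Nevertheless they bound the width of the whole permutation. The reason is that each color acts as a wall for the other.

\begin{lem}\label{lem.width}
Let $\pi\in S_n$ have color words $X$ and $Y$. Then $(X,Y)$ is admissible, and
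\[ r\,W(\pi)\;\le\;\max_{0\le s,t\le n}\Bigl[\bigl(qt-X(t)\bigr)+\bigl(Y(s)-qs\bigr)\Bigr]. \]
\end{lem}

\begin{proof}
Fix $t$. Let $s$ be the largest value of a blue point among the first $t$ positions, or $s=0$ if there is no such point. Define
\[ U=\{i\le t:\pi(i)>s\}\qquad\text{and}\qquad V=\{i>t:\pi(i)\le s\}. \]
The points with positions in $U$ are red by the choice of $s$. Those with positions in $V$ are blue by Lemma \ref{lem.color}(a). Counting all points, and then only blue points, gives
\[ |U|-|V|=t-s\qquad\text{and}\qquad |V|=Y(s)-X(t). \]
Therefore
\begin{equation}\label{eq.uv}
q|U|+p|V|\;=\;q(t-s)+|V|\;=\;\bigl(qt-X(t)\bigr)+\bigl(Y(s)-qs\bigr).
\end{equation}

Let $w=|\{i\le t:\pi(i)>t\}|$, which also equals $|\{i>t:\pi(i)\le t\}|$. Suppose that $s\le t$. Then $w\le|U|$. Also, every blue point with position at most $t$ has value at most $t$, so $X(t)\le Y(t)$.

Suppose instead that $s>t$. Then $w\le|V|$. Also, every red point with value at most $t$ has position at most $t$, so $t-Y(t)\le t-X(t)$.

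In both cases $X(t)\le Y(t)$, and $rw$ is at most the left side of \eqref{eq.uv}. Finally, $X(n)=Y(n)$ because both count the blue points.
\end{proof}

\section{Enumeration with prescribed colors}\label{sec-count}

For words $X,Y$ of length $n$, let $N_\tau(X,Y)$ be the number of $\pi\in S_n(\tau)$ with $X_\pi=X$ and $Y_\pi=Y$. We first reduce type B to type A.

A \emph{transversal} of a Ferrers board is a set of its cells with one in each row and one in each column. It contains a pattern if it has an occurrence whose bounding rectangle lies in the board. Backelin, West and Xin \cite{BWX} proved that on every Ferrers board, equally many transversals avoid $I_k$ and $J_k$. The next lemma is their deduction of Wilf-equivalence from this fact, with the colors recorded.

\begin{lem}\label{lem.bwx}
For all $X$ and $Y$, we have $N_{\alpha\ominus I_k}(X,Y)=N_{\alpha\ominus J_k}(X,Y)$.
\end{lem}

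\begin{proof}
For a set of points $P$, let $\Omega(P)$ be the set of cells $z\in[n]^2$ such that the points of $P$ northwest of $z$ contain $\alpha$. This set is closed under moving right or down.

Let $R$ be the set of red points of some $\pi\in S_n$. We claim that $\Omega(\pi)=\Omega(R)$. Let $z\in\Omega(\pi)$. If no blue point is northwest of $z$, then $z\in\Omega(R)$. Otherwise, the leftmost blue point northwest of $z$ has only red points to its northwest. These contain $\alpha$, so again $z\in\Omega(R)$. This proves the claim.

Delete from $\Omega(R)$ the rows and columns that meet $R$. What remains is a Ferrers board, and the blue points of $\pi$ form a transversal of it. Conversely, let $T$ be any transversal of this board. In the permutation $R\cup T$, the points of $T$ are blue. The points of $R$ lie outside $\Omega(R)$, so no point of $T$ is northwest of them, and they are still red. Thus the permutations with red set $R$ correspond to the transversals of the board, and they all have the same color words.

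For any nonempty $\sigma$, the permutation $R\cup T$ contains $\alpha\ominus\sigma$ if and only if it has an occurrence of $\sigma$ whose bounding rectangle has its northwest corner in $\Omega(R\cup T)=\Omega(R)$. This says that the transversal $T$ contains $\sigma$. Now apply the theorem of \cite{BWX} and sum over $R$.
\end{proof}

The pattern $\alpha\ominus J_k=\alpha\ominus1\ominus J_{k-1}$ has type A. Since $L(J_k)=(k-1)^2$ \cite{Regev}, it has the same $a$ and $b$ as $\alpha\ominus I_k$. So the following proposition needs a proof only for type A. Its two parts show that, up to bounded padding, admissibility is the only constraint on the color words that matters on the exponential scale.

\begin{prop}\label{prop.count}
Let $\tau$ have type A or B.
\begin{enumerate}[(a)]
\item For all words $X,Y$ of length $n$,
\[ N_\tau(X,Y)\;\le\;(a+b)^{2n}\,Q(X)\,Q(Y). \]
\item For every $\delta>0$ there is an integer $c$ such that, for all $n$ and all admissible pairs $(X,Y)$ of length $n$,
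\[ N_\tau(0^cX1^c,\;1^cY0^c)\;\ge\;e^{-\delta n}\,(a+b)^{2n}\,Q(X)\,Q(Y). \]
\end{enumerate}
\end{prop}

\begin{proof}
Let $\tau=\alpha\ominus1\ominus\beta$. We may assume that $X$ and $Y$ both have $m$ ones.

(a) A permutation is determined by its color words together with the patterns of its red points and its blue points. By Lemma \ref{lem.color} and \eqref{eq.arr},
\[ N_\tau(X,Y)\;\le\;|S_{n-m}(\alpha\ominus1)|\;|S_m(1\ominus\beta)|\;\le\;a^{2(n-m)}b^{2m}. \]
Now use \eqref{eq.weight}.

(b) Choose $\ell>|\alpha|$ so large that
\[ |S_{\ell-|\alpha|}(\alpha\ominus1)|\ge(a^2e^{-\delta})^\ell\qquad\text{and}\qquad|S_\ell(1\ominus\beta)|\ge(b^2e^{-\delta})^\ell. \]
Put $c=3\ell$. The words $\widehat X=0^cX1^c$ and $\widehat Y=1^cY0^c$ each have $M_0=n-m+c$ zeros and $M_1=m+c$ ones.

Let $\rho\in S_{M_0}$ be a sum of $\lfloor M_0/\ell\rfloor$ blocks of size $\ell$ and a final increasing permutation, where each block has the form $\rho'\oplus\alpha$ with $\rho'\in S_{\ell-|\alpha|}(\alpha\ominus1)$. Let $\omega\in S_{M_1}$ be a sum of $\lfloor M_1/\ell\rfloor$ elements of $S_\ell(1\ominus\beta)$ and a final increasing permutation. Then $\rho$ avoids $\alpha\ominus1$ and $\omega$ avoids $1\ominus\beta$. In both, every entry differs from its position by less than $\ell$. Since $\lfloor M_0/\ell\rfloor\ge(n-m)/\ell$ and $\lfloor M_1/\ell\rfloor\ge m/\ell$, the number of pairs $(\rho,\omega)$ is at least $e^{-\delta n}a^{2(n-m)}b^{2m}$.

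Form $\pi\in S_{n+2c}$ by placing a copy of $\rho$ at the positions and values given by the zeros of $\widehat X$ and $\widehat Y$, and a copy of $\omega$ at those given by the ones. Different pairs $(\rho,\omega)$ give different permutations. It suffices to show that the $\rho$-points are red and the $\omega$-points are blue, since then $\pi$ avoids $\tau$ by Lemma \ref{lem.color}(c).

Let $z$ be the $j$th $\omega$-point from the left. Let $u$ be the number of $\rho$-points to its left and $v$ the number below it. We claim that
\begin{equation}\label{eq.gap}
u-v\;\ge\;c.
\end{equation}
Note that $v$ counts the zeros before the $\omega(j)$th one of $\widehat Y$. If $j>m$, then $u=M_0$ and $v\le n-m=M_0-c$. If $j\le m$, let $x_j$ and $y_j$ be the places of the $j$th one in $X$ and in $Y$. Then $u=c+x_j-j$. Since $\omega(j)\le j+c$, we have $v\le y_j-j$. Admissibility gives $y_j\le x_j$, and \eqref{eq.gap} follows.

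The $i$th $\rho$-point is southeast of $z$ only if $i>u$ and $\rho(i)\le v$. This is impossible by \eqref{eq.gap}, because $\rho(i)>i-\ell$. Hence every $\rho$-point has only $\rho$-points to its northwest. As $\rho$ avoids $\alpha\ominus1$, all $\rho$-points are red.

On the other hand, the $i$th $\rho$-point is northwest of $z$ whenever $v+\ell\le i\le u$. By \eqref{eq.gap}, this range has more than $2\ell$ indices. It therefore includes a whole block of $\rho$, which contains $\alpha$. So $z$ is blue.
\end{proof}

The formula in the next corollary is known \cite{Bona07,APV}, and the construction above is in the spirit of the staircases of \cite{APV}. We include its short derivation. The inequality is what we need.

\begin{cor}\label{cor.dom}
Let $\tau$ have type A or B. Then $L(\tau)=(a+b)^2$. Moreover, there are numbers $\kappa_n=e^{o(n)}$ such that, for every set $E$ of pairs of words of length $n$,
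\begin{equation}\label{eq.dom}
\PP_n^\tau\bigl((X_\pi,Y_\pi)\in E\bigr)\;\le\;\kappa_n\,(Q\otimes Q)(E).
\end{equation}
\end{cor}

\begin{proof}
Summing Proposition \ref{prop.count}(a) gives $L(\tau)\le(a+b)^2$.

Under $Q\otimes Q$, the event $X(n)=Y(n)$ has probability at least $1/(n+1)$, by the Cauchy--Schwarz inequality. On this event, rotate both words cyclically so that they start just after a minimum of $Y(t)-X(t)$. The result is an admissible pair of the same probability. So the admissible pairs have total probability at least $1/(n^2+n)$, and Proposition \ref{prop.count}(b) gives
\[ |S_{n+2c}(\tau)|\;\ge\;\frac{e^{-\delta n}(a+b)^{2n}}{n^2+n}. \]
Since $\delta$ is arbitrary, $L(\tau)=(a+b)^2$. Now \eqref{eq.dom} follows from Proposition \ref{prop.count}(a), with $\kappa_n=L(\tau)^n/|S_n(\tau)|$.
\end{proof}

\section{Concentration on the diagonal}\label{sec-conc}

We use Bernstein's inequality in the following form. If $Z$ is a sum of independent centered random variables, each bounded by $1$ in absolute value, and the variance of $Z$ is at most $v$, then for $\lambda>0$,
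\[ \PP(Z\ge\lambda)\;\le\;\exp\left(-\frac{\lambda^2}{2v+2\lambda/3}\right). \]

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $Z_{s,t}=(qt-X(t))+(Y(s)-qs)$. Under $Q\otimes Q$ this is a sum of the required kind, with variance at most $2npq\le2nr$. Hence, for $0<\varepsilon\le1$,
\[ (Q\otimes Q)(Z_{s,t}\ge r\varepsilon n)\;\le\;\exp\left(-\frac{r\varepsilon^2n}{4+2\varepsilon/3}\right)\;\le\;e^{-r\varepsilon^2n/5}. \]
By Lemma \ref{lem.width}, if $W(\pi)\ge\varepsilon n$ then the color words of $\pi$ satisfy $Z_{s,t}\ge r\varepsilon n$ for some $s$ and $t$. So \eqref{eq.dom} gives
\[ \PP_n^\tau(W\ge\varepsilon n)\;\le\;\kappa_n\,(n+1)^2\,e^{-r\varepsilon^2n/5}, \]
which proves the bound. The assertion about $I_k\ominus\alpha$ follows by taking inverses, because $(I_k\ominus\alpha)^{-1}=\alpha^{-1}\ominus I_k$ and $W(\pi^{-1})=W(\pi)$.
\end{proof}

Every skew-decomposable pattern acquires type A when one point is inserted between two of its summands. If this changes the Stanley--Wilf limit only slightly, then the exponential bound can be transferred back to the original pattern.

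\begin{proof}[Proof of Theorem \ref{thm.approx}]
Put
\[ a=\sqrt{L(\alpha\ominus1)},\qquad b=\sqrt{L(1\ominus\beta)},\qquad g=\sqrt{L(1\ominus\gamma\ominus1)},\qquad\mu=\min\{a,b\}. \]
Then $\varepsilon_0^2=16g/\mu$. We may assume that $\varepsilon_0\le1$, since otherwise the event is empty. In particular $g\le\mu$.

The pattern $\tau'=\alpha\ominus1\ominus(\gamma\ominus\beta)$ has type A, with parameters $a$ and $b'=\sqrt{L(1\ominus\gamma\ominus\beta)}$. The pattern $1\ominus\gamma\ominus\beta$ contains $1\ominus\beta$ and is contained in $(1\ominus\gamma)\ominus1\ominus\beta$. So Corollary \ref{cor.dom} gives $b\le b'\le b+g$. The parameter $r'$ of $\tau'$ therefore satisfies
\[ r'\;\ge\;\frac{\mu}{a+b+g}\;\ge\;\frac{2\mu}{3(a+b)}. \]
Since $\tau$ contains $\alpha\ominus1\ominus\beta$, we also have $L(\tau)\ge(a+b)^2$. Finally $S_n(\tau)\subseteq S_n(\tau')$, so Theorem \ref{thm.main} for $\tau'$ yields
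\begin{align*}
\limsup_{n\to\infty}\frac1n\log\PP_n^\tau(W\ge\varepsilon_0n)
&\;\le\;\log\frac{L(\tau')}{L(\tau)}-\frac{r'\varepsilon_0^2}{5}\\
&\;\le\;\frac{2g}{a+b}-\frac{32}{15}\cdot\frac{g}{a+b}\;<\;0.
\end{align*}
For the last assertion, the Erd\H{o}s--Szekeres theorem shows that a pattern of size $k$ contains a monotone pattern of size at least $\sqrt k$. Its Stanley--Wilf limit is therefore at least $(\sqrt k-1)^2$.
\end{proof}

\begin{expl}
Let $\tau=1\ominus12\ominus\cdots\ominus12\ominus1$, with $2m+1$ layers equal to $12$. This pattern has neither type A nor type B. Take $\gamma$ to be the central layer. Then $g=\sqrt{L(4231)}\le4$ by \cite{CJS}, and $a,b\ge m+1$ because $\alpha\ominus1$ and $1\ominus\beta$ contain $J_{m+2}$. So the width of a random element of $S_n(\tau)$ is less than $8n/\sqrt{m+1}$, except with exponentially small probability.
\end{expl}

\section{A universal large deviation principle}\label{sec-ldp}

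Let $\Phi$ be the set of nondecreasing $1$-Lipschitz functions $f\colon[0,1]\to\mathbb{R}$ with $f(0)=0$, with the uniform metric. The \emph{profile} of a word $X$ of length $n$ is the function $f_X\in\Phi$ that satisfies $f_X(t/n)=X(t)/n$ for $t=0,\ldots,n$ and is linear in between. For $f\in\Phi$, define
\[ H(f)\;=\;\int_0^1\left[f'(x)\log\frac{f'(x)}{q}+\bigl(1-f'(x)\bigr)\log\frac{1-f'(x)}{1-q}\right]dx, \]
with $0\log0=0$. Let $K$ be the closed set of pairs $(f,g)\in\Phi^2$ with $f\le g$ and $f(1)=g(1)$.

Random elements $\xi_n$ of $\Phi^2$ satisfy the \emph{large deviation principle} with rate function $\mathcal J$ if, for every open set $O$ and every closed set $C$,
\[ \liminf_{n\to\infty}\frac1n\log\PP(\xi_n\in O)\ge-\inf_O\mathcal J\qquad\text{and}\qquad\limsup_{n\to\infty}\frac1n\log\PP(\xi_n\in C)\le-\inf_C\mathcal J. \]
By Mogulskii's theorem \cite[Sec.\ 5.1]{DZ}, under $Q\otimes Q$ the pair $(f_X,f_Y)$ satisfies this principle with rate function $H(f)+H(g)$.

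\begin{thm}\label{thm.ldp}
Let $\tau$ have type A or B. Under $\PP_n^\tau$, the profiles $(f_{X_\pi},f_{Y_\pi})$ satisfy the large deviation principle with rate function
\[ \mathcal J(f,g)\;=\;\begin{cases}H(f)+H(g)&\text{if }(f,g)\in K,\\ \infty&\text{otherwise.}\end{cases} \]
\end{thm}

\begin{proof}
By Lemma \ref{lem.width}, the pair of profiles always lies in $K$. The upper bound for a closed set $C$ follows by applying \eqref{eq.dom} and Mogulskii's theorem to $C\cap K$.

For the lower bound, let $(f,g)\in K$ and let $O$ be an open set containing it. Fix $\delta>0$, and take $c$ from Proposition \ref{prop.count}(b). Fix $0<\eta<1/6$. For large $n$, put
\[ w=\lceil2\eta n\rceil\qquad\text{and}\qquad n_0=n-3w-2c. \]
Let $E_n$ be the set of pairs $(X,Y)$ of words of length $n_0$ with $\|f_X-f\|<\eta$ and $\|f_Y-g\|<\eta$. By Mogulskii's theorem,
\begin{equation}\label{eq.mog}
(Q\otimes Q)(E_n)\;\ge\;\exp\bigl(-n\,\mathcal J(f,g)-o(n)\bigr).
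\end{equation}

A pair in $E_n$ satisfies $X(t)\le Y(t)+w$ for all $t$, and the integer $d=w+Y(n_0)-X(n_0)$ lies in $[0,2w]$. Hence the words
\[ X'=0^w\,X\,1^d\,0^{2w-d}\qquad\text{and}\qquad Y'=1^w\,Y\,0^{2w} \]
form an admissible pair of length $n-2c$. Moreover $Q(X')Q(Y')\ge r^{6w}Q(X)Q(Y)$. By Proposition \ref{prop.count}(b) and the bound $|S_n(\tau)|\le(a+b)^{2n}$,
\begin{equation}\label{eq.low}
\PP_n^\tau\bigl(X_\pi=0^cX'1^c,\;Y_\pi=1^cY'0^c\bigr)\;\ge\;e^{-\delta n}\,(a+b)^{-4c}\,r^{6w}\,Q(X)\,Q(Y).
\end{equation}

The events in \eqref{eq.low} are disjoint for different pairs $(X,Y)$. Adding a total of $n-n_0$ letters at the ends of a word of length $n_0$ moves its profile by at most $3(n-n_0)/n=18\eta+o(1)$. So if $\eta$ is small enough and $n$ is large, each of these events forces the pair of profiles to lie in $O$. Summing \eqref{eq.low} over $E_n$ and using \eqref{eq.mog}, we obtain
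\[ \liminf_{n\to\infty}\frac1n\log\PP_n^\tau\bigl((f_{X_\pi},f_{Y_\pi})\in O\bigr)\;\ge\;-\mathcal J(f,g)-\delta+12\eta\log r. \]
Now let $\eta$ and $\delta$ tend to $0$.
\end{proof}

The rate function vanishes only at $f(x)=g(x)=qx$. Thus the blue points have limiting density $q$ in every macroscopic interval of positions or values.

\begin{expl}\label{ex.two}
If $\beta=\alpha^{-1}$, then $1\ominus\beta$ is the inverse of $\alpha\ominus1$, so $q=1/2$. Thus every pattern $\alpha\ominus1\ominus\alpha^{-1}$ has exactly the same rate function as $321$. For $\alpha=312$ the pattern is $7564231$, and each color class avoids $4231$. The Stanley--Wilf limit $4L(4231)$ of this pattern is unknown, yet its rate function is completely explicit.
\end{expl}

\section{Rare regions}\label{sec-rare}

Small width still allows $o(n)$ points to lie far from the diagonal. We now decide when such points are exponentially unlikely. Following \cite{MY}, call $(x,y)\in[0,1]^2$ \emph{$\tau$-rare} if
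\[ \limsup_{n\to\infty}\PP_n^\tau\bigl(\pi(i_n)=j_n\bigr)^{1/n}\;<\;1 \]
for every sequence $(i_n,j_n)\in[n]^2$ with $(i_n/n,\,j_n/n)\to(x,y)$.

\begin{prop}\label{prop.rare}
Let $\tau$ or $\tau^{-1}$ have type A or B, and suppose that the last entry of $\tau$ is $1$. Then, for every $\varepsilon>0$, the probability
\[ \PP_n^\tau\bigl(\pi(i)\le i-\varepsilon n\text{ for some }i\bigr) \]
tends to $0$ exponentially fast.
\end{prop}

\begin{proof}
Write $\tau=\sigma\ominus1$. We first recall why $\lambda:=L(\sigma)/L(\tau)$ is less than $1$ (compare \cite{AM}). Put the values $1,\ldots,m$ in increasing order in any $m$ positions, and arrange the other values so that they avoid $\sigma$. The small values have no points to their southeast, so the result avoids $\tau$. Thus $|S_n(\tau)|\ge\binom nm|S_{n-m}(\sigma)|$. Taking $m=\lfloor n/(1+L(\sigma))\rfloor$ gives $L(\tau)\ge L(\sigma)+1$.

Choose $0<\delta<\min\{\varepsilon/4,1/8\}$ so small that $\binom{n}{\lfloor4\delta n\rfloor}^2\le\lambda^{-\varepsilon n/4}$ for large $n$. By Theorem \ref{thm.main}, we may discard the permutations with $W(\pi)\ge\delta n$.

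Suppose then that $W(\pi)<\delta n$ and $\pi(i)=j\le i-\varepsilon n$. Divide $[n]$ into the intervals $[1,j]$, $[j+1,i-1]$ and $[i,n]$. Call a point \emph{stray} if its position and its value lie in different intervals. At most $W(\pi)$ points cross each of the two cuts in each direction, so there are at most $4\delta n$ stray points. The other points form a sum $\pi_1\oplus\pi_2\oplus\pi_3$, with one summand for each interval, and
\[ |\pi_2|\;\ge\;i-j-1-2\delta n\;\ge\;\varepsilon n/2-1. \]
All points of $\pi_2$ are northwest of $(i,j)$, so $\pi_2$ avoids $\sigma$.

The permutation $\pi$ is determined by the set of positions, the set of values and the pattern of its stray points, together with $\pi_1$, $\pi_2$ and $\pi_3$. These four patterns avoid $\tau$, and their sizes add up to $n$. Applying \eqref{eq.arr} with $\sigma$ for $\pi_2$ and with $\tau$ for the other three, we see that the number of such $\pi$ is at most
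\[ (n+1)^3\binom{n}{\lfloor4\delta n\rfloor}^2L(\tau)^n\,\lambda^{\varepsilon n/2-1}\;\le\;(n+1)^3\,L(\tau)^n\,\lambda^{\varepsilon n/4-1}. \]
This is exponentially smaller than $|S_n(\tau)|$.
\end{proof}

\begin{cor}\label{cor.rare}
Let $\tau\in S_k$ be such that $\tau$ or $\tau^{-1}$ has type A or B. Then $(x,y)$ is $\tau$-rare if and only if either $y<x$ and $\tau(k)=1$, or $y>x$ and $\tau(1)=k$.
\end{cor}

\begin{proof}
Proposition \ref{prop.rare}, applied to $\tau$ and to $\tau^{-1}$, shows that the listed points are rare. For the converse we use two known facts about patterns with $\tau(1)>\tau(k)$. First, no point of the diagonal is rare \cite{MY}. Second, if $\tau(1)<k$ then no point above the diagonal is rare (\cite{AM}; see \cite[Thm.\ 1]{MY}). Both $\tau$ and $\tau^{-1}$ are skew-decomposable, so these facts apply to both.
\end{proof}

For instance, with probability exponentially close to $1$, every point of a random $7564231$-avoiding permutation lies within $\varepsilon n$ of the diagonal.

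\begin{rem}\label{rem.open}
Lemma \ref{lem.width} holds for all permutations. The special property of types A and B is that the bound in Proposition \ref{prop.count}(a) loses nothing on the exponential scale, so that the colors interleave freely. This fails for $4231$. With $\alpha=1$, the red points of a $4231$-avoiding permutation are its left-to-right maxima, and the blue points can form any $4231$-avoiding pattern. The corresponding bound then has growth rate $\bigl(1+\sqrt{L(4231)}\bigr)^2$, which exceeds $L(4231)$. Deciding whether the canoe of \cite{MT} has width $o(n)$ will therefore require a further idea.
\end{rem}

\begin{thebibliography}{99}

\bibitem{APV} M.~Albert, J.~Pantone and V.~Vatter, On the growth of merges and staircases of permutation classes, \emph{Rocky Mountain J. Math.} 49 (2019).

\bibitem{Arr} R.~Arratia, On the Stanley--Wilf conjecture for the number of permutations avoiding a given pattern, \emph{Electron. J. Combin.} 6 (1999), N1.

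\bibitem{AM} M.~Atapour and N.~Madras, Large deviations and ratio limit theorems for pattern-avoiding permutations, \emph{Combin. Probab. Comput.} 23 (2014).

\bibitem{BWX} J.~Backelin, J.~West and G.~Xin, Wilf-equivalence for singleton classes, \emph{Adv. in Appl. Math.} 38 (2007), 133--148.

\bibitem{Bona05} M.~B\'ona, The limit of a Stanley--Wilf sequence is not always rational, and layered patterns beat monotone patterns, \emph{J. Combin. Theory Ser. A} 110 (2005), 223--235.

\bibitem{Bona07} M.~B\'ona, New records in Stanley--Wilf limits, \emph{European J. Combin.} 28 (2007).

\bibitem{OWR} M.~B\'ona, M.~Bouvel, R.~Brignall and J.~Pantone (organizers), Mini-Workshop: Permutation Patterns, Oberwolfach Report 6/2024.

\bibitem{BFW} J.~Borga, V.~F\'eray and P.~Winkler, Permutons, arXiv:2611.12104.

\bibitem{BDFKM} T.~Budzinski, V.~Dubach, V.~F\'eray, M.~S.~Kammoun and M.~Ma\"ida, Large deviation principles for pattern-avoiding permutations, and limit shapes for constrained Mallows permutations, arXiv:2604.23751.

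\bibitem{CJS} A.~Claesson, V.~Jel\'inek and E.~Steingr\'imsson, Upper bounds for the Stanley--Wilf limit of 1324 and other layered patterns, \emph{J. Combin. Theory Ser. A} 119 (2012).

\bibitem{DZ} A.~Dembo and O.~Zeitouni, \emph{Large Deviations Techniques and Applications}, 2nd ed., Springer, 1998.

\bibitem{HRS} C.~Hoffman, D.~Rizzolo and E.~Slivken, Scaling limits of permutations avoiding long decreasing sequences, preprint, 2019.

\bibitem{HS} K.~Hohmeier and E.~Slivken, Permuton limits for some permutations avoiding a single pattern, arXiv:2502.19541.

\bibitem{MP} N.~Madras and L.~Pehlivan, Large deviations for permutations avoiding monotone patterns, \emph{Electron. J. Combin.} 23 (2016); arXiv:1606.07906.

\bibitem{MT} N.~Madras and J.~M.~Troyka, Bounded affine permutations I. Pattern avoidance and enumeration, \emph{Discrete Math. Theor. Comput. Sci.} 22(2) (2021).

\bibitem{MY} N.~Madras and G.~Y{\i}ld{\i}r{\i}m, Longest monotone subsequences and rare regions of pattern-avoiding permutations, \emph{Electron. J. Combin.} 24 (2017); arXiv:1608.06326.

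\bibitem{MarTar} A.~Marcus and G.~Tardos, Excluded permutation matrices and the Stanley--Wilf conjecture, \emph{J. Combin. Theory Ser. A} 107 (2004), 153--160.

\bibitem{MinerPak} S.~Miner and I.~Pak, The shape of random pattern-avoiding permutations, \emph{Adv. in Appl. Math.} 55 (2014).

\bibitem{Regev} A.~Regev, Asymptotic values for degrees associated with strips of Young diagrams, \emph{Adv. Math.} 41 (1981), 115--136.

\end{thebibliography}

\end{document}
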